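\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Strebel's rays via cross-ratios]{Limits of Strebel's rays in Thurston's boundary via cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affine stretchings of a strip and of Strebel's chimney domain define geodesic
rays in the universal Teichm\"uller space. Hakobyan and \v Sari\'c found the
limits of these rays in Thurston's boundary by estimating moduli of curve
families. We give a short proof of their theorems that uses no moduli. A
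one-line identity for cross-ratios shows that a boundary arc which collapses
at the rate $\eps^{\alpha}$ contributes a leaf of weight
$\alpha\log\frac1\eps$ with the same endpoints. For the chimney, the only other
ingredient is Schwarz reflection at a corner.
\end{abstract}

\maketitle

\section{Introduction}

Let $\DD$ be the unit disk and let $T(\DD)$ be the universal Teichm\"uller
space, whose points are the normalized quasisymmetric homeomorphisms of the
circle. Each $h\in T(\DD)$ pulls the Liouville measure $\LL$ back to a measure
$h^*\LL$ on the space of hyperbolic geodesics. The directions in which these
measures go to infinity form Thurston's boundary, which is the space
$PML_{bdd}(\DD)$ of bounded measured laminations up to scale (cf.\ \cite{BS},
and \cite{Bon} for closed surfaces). As in \cite[Theorems 4.1 and 4.3]{HS} and
\cite{DH}, we say that a path $h_\eps$ converges to $[\nu]\in PML_{bdd}(\DD)$ if
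\[
\eps^*\,h_\eps^*\LL\to\nu \qquad\text{as }\eps\to0^+
\]
in the weak* topology, for some positive factors $\eps^*\to0$. The function
$1/\eps^*$ is the \emph{rate} of convergence.

On a closed surface, a Teichm\"uller ray with uniquely ergodic vertical
foliation converges to that foliation (cf.\ \cite{Mas}), while other rays may
have no limit (cf.\ \cite{Len}). In $T(\DD)$, Hakobyan and \v Sari\'c proved
that the ray of every integrable holomorphic quadratic differential converges
(cf.\ \cite{HS1}, \cite{HS2}). In \cite{HS} they treated the non-integrable
differential $dz^2$ on two domains. On both of them the maps
\[
T_s(x+iy)=x+isy,\qquad s>0,
\]
are extremal by the work of Strebel, and so give geodesic rays (cf.\
\cite{Str}, \cite{GL}). We reprove the two theorems of \cite{HS}, with explicit
rates.

The first domain is the strip $S=\{0<\im z<1\}$ (cf.\ Theorem
\ref{thm:strip}).

\medskip
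\noindent{\bf Theorem 1} (Hakobyan--\v Sari\'c){\bf .} {\it Let $\nu_1$ be the
measured lamination of $S$ whose leaves join $t$ to $t+i$, $t\in\RR$, with
transverse measure $dt$. Let $\nu_2$ be the Dirac lamination on the geodesic
joining the two ends of $S$. As $\eps\to0^+$,
\[
T_\eps\to[\nu_1]\qquad\text{and}\qquad T_{1/\eps}\to[\nu_2],
\]
at the rates $\pi/\eps$ and $2\log\frac1\eps$, respectively.}

\medskip
\noindent{\bf Remark 1.} In \cite{HS} the first limit is deduced from the
methods of \cite{HS1}, \cite{HS2}. Here both limits come from one formula. The
first rate is written in \cite{HS} as $1/\eps$, which is the normalization for
moduli. The Liouville measure requires the factor $\pi$, which does not affect
the projective limit.

\medskip
The second domain is the chimney $C=\{\im z<0\}\cup\{|\re z|<1\}$ (cf.\
Theorem \ref{thm:chimney}).

\medskip
\noindent{\bf Theorem 2} (Hakobyan--\v Sari\'c){\bf .} {\it Let $\nu$ be the
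sum of the Dirac laminations on the two geodesics of $C$ that join the corners
$1$ and $-1$ to the top of the chimney. As $\eps\to0^+$,
\[
T_\eps\to[\nu]
\]
at the rate $\frac23\log\frac1\eps$.}

\medskip
\noindent{\bf Remark 2.} The leaves of $\nu$ are not homotopic to trajectories
of $dz^2$. Our proof shows where they come from: they span the two walls of
the chimney, which are the boundary arcs that $T_\eps$ collapses.

\medskip
The proofs in \cite{HS} replace the Liouville measure of a box by the modulus
of a curve family, and estimate that modulus separately for each position of
the box. The expanded journal version of \cite{HS} and the paper of Dong and
Hakobyan \cite{DH} apply the modulus method to domains with many chimneys,
which we do not consider. The logarithmic rate and the weight $2/3$ already
appear in that work (cf.\ \cite[Section 1]{DH}).

We work with the Liouville measure itself. On a box it is a signed sum of four
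logarithms of distances, so it is enough to follow two boundary points at a
time. A single identity (Lemma \ref{lem:arc}) then handles all positions of
the box. The ingredients are classical. The identity is the four-point formula
for a tree with one edge, and reading a tree from the logarithmic growth of a
degenerating family is the point of view of Morgan and Shalen \cite{MS}. We
straighten a corner as in the usual derivation of the Schwarz--Christoffel
formula (cf.\ \cite[Chapter 6]{Ahl}). From function theory we use only the
boundary extension of the Riemann map and the reflection principle.

\section{Geodesic currents and boxes}

Let $\Omega$ be $S$ or $C$, and let $\partial\Omega$ be its circle of prime
ends. It consists of the finite boundary points and two points at infinity. By
Carath\'eodory's theorem, a conformal map $\phi$ of $\Omega$ onto $\DD$ or onto
the upper half-plane extends to a homeomorphism of $\Omega\cup\partial\Omega$
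onto the closure of the image in the sphere (cf.\ \cite[Chapter 2]{Pom}). We
call a point of $\partial\Omega$ \emph{regular} if it is finite and is not a
corner of $\Omega$. All but finitely many points are regular.

An oriented geodesic of $\Omega$ is an ordered pair of distinct points of
$\partial\Omega$, and a \emph{geodesic current} is a positive Radon measure on
the space of such pairs. The Dirac lamination $\delta_\g$ gives mass one to
each orientation of the geodesic $\g$. A \emph{box} is a set
$B=[a,b]\times[c,d]$, where $a,b,c,d\in\partial\Omega$ are distinct and in
counterclockwise order. The box is \emph{regular} if these four vertices are
regular. For a function $u$ of two boundary points we put
\[
[u]_B=u(a,c)+u(b,d)-u(a,d)-u(b,c).
\]
This expression is linear in $u$ and vanishes on constants.

The Liouville measure is $|dz|\,|dw|/|z-w|^2$ in the disk or half-plane, and it
is carried to other domains by conformal maps. Its value on a box is the
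logarithm of a cross-ratio. Thus, for an orientation preserving homeomorphism
$h$ of $\partial\Omega$,
\begin{equation}\label{eq:cross}
h^*\LL(B)=[u]_B,\qquad u(p,q)=\log|\phi(h(p))-\phi(h(q))|,
\end{equation}
provided that $\phi\circ h$ is finite at the vertices of $B$.

Weak* convergence means convergence of the integrals of all compactly
supported continuous functions. It can be checked on boxes in the standard
way.

\begin{lemma}\label{lem:boxes}
Let $\mu_\eps$ and $\mu$ be geodesic currents that give no mass to the
boundaries of regular boxes. If $\mu_\eps(B)\to\mu(B)$ for every regular box
$B$, then $\mu_\eps\to\mu$ in the weak* topology.
\end{lemma}

\begin{proof}
Fix a compactly supported continuous function $\xi$, a compact neighborhood
$K$ of its support, and $\eta>0$. Cut $\partial\Omega$ at regular points into
short arcs. If they are short enough, the products of two arcs that meet the
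support of $\xi$ are regular boxes inside $K$, and $\xi$ oscillates by at most
$\eta$ on each. Replacing $\xi$ by a constant on each of these boxes gives
$\limsup|\int\xi\,d\mu_\eps-\int\xi\,d\mu|\leq2\eta\,\mu(K)$.
\end{proof}

The condition on boundaries holds for $h^*\LL$, $\nu_1$, $\nu_2$ and $\nu$,
since the geodesics ending at a given regular point form a null set for each
of them. The three laminations are also bounded, that is, the leaves meeting a
hyperbolic disk of radius one have uniformly bounded mass. Indeed, $\nu_2$ and
$\nu$ have finite mass, and the leaves of $\nu_1$ ending at $t$ and $t'$ are at
distance $\pi|t-t'|$ from each other.

\section{The contribution of an arc}

For an open arc $A\subset\partial\Omega$ with indicator function $\one_A$, let
\[
\chi_A(p,q)=\one_A(p)\,\one_A(q).
\]
If the distances between points of $A$ shrink like $\eps^\alpha$, then the
function $u$ in \eqref{eq:cross} contains the term $\alpha(\log\eps)\chi_A$.
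The next lemma turns this term into a leaf.

\begin{lemma}\label{lem:arc}
Let $\g$ be a geodesic and let $A$ be an open arc with the same endpoints. If
no vertex of the box $B$ is an endpoint of $\g$, then
\[
[\chi_A]_B=-\delta_\g(B).
\]
\end{lemma}

\begin{proof}
We have
\[
[\chi_A]_B=\bigl(\one_A(b)-\one_A(a)\bigr)\bigl(\one_A(d)-\one_A(c)\bigr).
\]
The product is nonzero exactly when each of $[a,b]$ and $[c,d]$ contains one
endpoint of $\g$, that is, when $\delta_\g(B)=1$. In that case a point moving
counterclockwise enters $A$ along one of these two arcs and leaves $A$ along
the other. So one factor is $1$ and the other is $-1$.
\end{proof}

\section{The limits of Strebel's rays}

In this section $p$ and $q$ are distinct regular points. The symbol $O(1)$
denotes a quantity that stays bounded as $\eps\to0^+$ when $p$ and $q$, or the
box $B$, are fixed. No uniformity in $p$ and $q$ is needed, because
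\eqref{eq:cross} involves only four pairs.

\subsection{The strip}

Let $g_t$ be the geodesic of $S$ joining $t$ to $t+i$, so that
$\nu_1=\int_\RR\delta_{g_t}\,dt$. By Lemma \ref{lem:boxes}, Theorem 1 is a
consequence of the following statement.

\begin{theorem}\label{thm:strip}
For every regular box $B$ of $S$,
\begin{align}
T_\eps^*\LL(B)&=\frac{\pi}{\eps}\,\nu_1(B)+O(1),\label{eq:shrink}\\
T_{1/\eps}^*\LL(B)&=2\Bigl(\log\frac1\eps\Bigr)\nu_2(B)+O(1).\label{eq:stretch}
\end{align}
\end{theorem}

\begin{proof}
The map $H_s(x+iy)=sx+iy$ preserves $S$. It is $T_{1/s}$ followed by the
conformal map $z\mapsto sz$, so $T_{1/s}^*\LL=H_s^*\LL$. Take
$\phi(z)=e^{\pi z}$ and write $x=\re p$, $x'=\re q$. By \eqref{eq:cross},
\[
T_{1/s}^*\LL(B)=[u_s]_B,\qquad
u_s(p,q)=\log\bigl|e^{\pi sx}\mp e^{\pi sx'}\bigr|.
\]
The sign is minus if $p$ and $q$ lie on the same boundary line, in which case
$x\neq x'$, and it is plus otherwise.

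Let $s=1/\eps$. Factoring out the larger exponential gives
\[
u_{1/\eps}(p,q)=\frac\pi\eps\max(x,x')+O(1).
\]
Let $A_t$ be the open arc of $\partial S$ to the left of $g_t$, and let $R$
exceed the real parts of the vertices of $B$. For any two vertices $p$ and $q$,
\[
\max(x,x')=R-\int_{-\infty}^R\chi_{A_t}(p,q)\,dt .
\]
Lemma \ref{lem:arc} applies to $A_t$ for all but at most four values of $t$.
Hence
\[
[u_{1/\eps}]_B=\frac\pi\eps\int_{-\infty}^R\delta_{g_t}(B)\,dt+O(1).
\]
For $t\geq R$ all four vertices lie in $A_t$, so $\delta_{g_t}(B)=0$. This
proves \eqref{eq:shrink}.

Now let $s=\eps$. The sum of the two exponentials tends to $2$, and their
difference is asymptotic to $\pi\eps(x-x')$. Therefore
\[
u_\eps=(\log\eps)(\chi_{\RR}+\chi_{\RR+i})+O(1).
\]
Both arcs $\RR$ and $\RR+i$ have the same endpoints as the leaf of $\nu_2$, so
Lemma \ref{lem:arc} gives \eqref{eq:stretch}.
\end{proof}

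\subsection{The chimney domain}

Let $A_\pm=\{\pm1+iy:y>0\}$ be the walls of the chimney, and let $\g_\pm$ be
the geodesic with the same endpoints as $A_\pm$. Then
$\nu=\delta_{\g_+}+\delta_{\g_-}$. By Lemma \ref{lem:boxes}, Theorem 2 is a
consequence of the following statement.

\begin{theorem}\label{thm:chimney}
For every regular box $B$ of $C$,
\[
T_\eps^*\LL(B)=\frac23\Bigl(\log\frac1\eps\Bigr)\nu(B)+O(1).
\]
\end{theorem}

Fix a conformal map $\phi:C\to\DD$. We need only its leading term at the
corners.

\begin{lemma}\label{lem:corner}
There are constants $\kappa_\pm\neq0$ such that
\[
\phi(\pm1+iy)=\phi(\pm1)+\kappa_\pm\,y^{2/3}+o(y^{2/3})
\qquad\text{as }y\to0^+.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:chimney}]
Since $T_\eps(C)=C$, formula \eqref{eq:cross} applies with
\[
u_\eps(p,q)=\log|\phi(T_\eps(p))-\phi(T_\eps(q))|.
\]
If $p$ and $q$ lie on the same wall $A_\pm$, at heights $y\neq y'$, then by
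Lemma \ref{lem:corner}
\[
\eps^{-2/3}\bigl(\phi(T_\eps(p))-\phi(T_\eps(q))\bigr)\to
\kappa_\pm\bigl(y^{2/3}-(y')^{2/3}\bigr)\neq0.
\]
Any other two distinct regular points have different real parts. Then
$T_\eps(p)$ and $T_\eps(q)$ tend to the distinct boundary points $\re p$ and
$\re q$, and $u_\eps(p,q)$ has a finite limit. Altogether,
\[
u_\eps=\frac23(\log\eps)(\chi_{A_+}+\chi_{A_-})+O(1),
\]
and the theorem follows from Lemma \ref{lem:arc}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corner}]
By symmetry it suffices to treat the corner $1$. The part of $C$ within
distance one of it is the sector
\[
\{1+ire^{i\theta}:0<r<1,\ 0<\theta<3\pi/2\}.
\]
The conformal coordinate $w=r^{2/3}e^{2i\theta/3}$ maps this sector onto the
upper half of the unit disk, and sends $1+iy$ to $y^{2/3}$. Write $\phi=F(w)$.
The function $F$ is continuous and injective on the half-disk together with
the diameter $(-1,1)$. It maps the half-disk into $\DD$ and the diameter into
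the unit circle. By Schwarz reflection, $F$ extends to an injective
holomorphic function near $0$. Hence $\kappa_+=F'(0)\neq0$, and the lemma is
the first order expansion of $F$ at $0$.
\end{proof}

This completes the proofs of Theorems 1 and 2. We end by noting that the
topology in Theorem 2 cannot be strengthened to the uniform one.

\begin{remark}
Convergence in the \emph{uniform} weak* topology of \cite{BS} requires, for
each test function $\xi$, that the integrals of $\xi\circ M$ converge
uniformly over all conformal automorphisms $M$. Suppose that
$\eps^*T_\eps^*\LL\to\nu$ in this sense on $C$. Theorem \ref{thm:chimney}
forces $\eps^*\log\frac1\eps\to\frac32$.

The coordinate $w=ie^{i\pi z/2}$ maps $C\cap\{\im z>0\}$ onto the upper
half-disk. On the walls $T_\eps$ becomes
$P_\eps(w)=\operatorname{sgn}(w)|w|^\eps$, which is also the boundary map of
$H_\eps:S\to S$ in the coordinate $e^{\pi z}$. By reflection, a suitable
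conformal map of $C$ onto the upper half-plane equals $w+O(w^2)$ near $w=0$.
In this model the boundary map $h_\eps$ of $T_\eps$ satisfies
$r^{-\eps}h_\eps(rx)\to P_\eps(x)$ as $r\to0^+$, for fixed $\eps$ and
$x\in\RR$. By \eqref{eq:cross} and Lemma \ref{lem:boxes}, the pull-backs of
$T_\eps^*\LL$ by the dilations $x\mapsto rx$ tend to $H_\eps^*\LL$. The
pull-backs of $\nu$ tend to $2\nu_2$, since both leaves tend to the geodesic
from $0$ to $\infty$. Uniformity would therefore give
$\eps^*H_\eps^*\LL\to2\nu_2$. By \eqref{eq:stretch} the limit is $3\nu_2$, a
contradiction.
\end{remark}

\end{document}
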